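# Taut ideal triangulations in the presence of annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lackenby proved that an irreducible orientable 3–manifold bounded by incompressible tori has a taut ideal triangulation if it contains no essential annulus. We show that annuli are no obstruction unless the manifold is $T^2\times I$ or a Seifert piece with non-orientable base meets the boundary. Examples show that these exceptions cannot be dropped. We determine exactly which orientable 3–manifolds admit a taut angle structure, and which link exteriors in $S^3$ admit a taut ideal triangulation. The main tool is a characterisation of the foliations that such triangulations carry.

## 1 Introduction

Taut ideal triangulations were introduced by Lackenby [12] as a combinatorial counterpart of taut foliations. His main theorem constructs one on every irreducible an-annular 3–manifold bounded by incompressible tori. He showed that irreducibility and the boundary condition are necessary, and remarked that the condition on annuli can be weakened. The purpose of this paper is to find out what annuli really obstruct.

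Throughout, 3–manifolds are compact and orientable. Unless we say otherwise, they are connected and have non-empty boundary.

**Definition** A *taut angle structure* on an ideal triangulation assigns angle $\pi$ to two opposite edges of each tetrahedron and angle $0$ to the other four, so that the angles around each edge of the triangulation sum to $2\pi$ (see [10], [11]). The 2–skeleton is then a branched surface. If this branched surface is transversely oriented, we have a *taut ideal triangulation* in the sense of [12].

Cut an irreducible 3–manifold $M$ with incompressible toral boundary along its JSJ tori. A resulting piece is *peripheral* if it meets $\partial M$. Our existence theorem is as follows.

**Theorem 1** *Let $M$ be an irreducible 3–manifold, other than $T^2\times I$, whose boundary is a union of incompressible tori. Suppose that no peripheral piece of $M$ has a Seifert fibration with non-orientable base. Then $M$ has a taut ideal triangulation.*

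Theorem 2 of [12] already allows annuli, provided that a suitable norm-minimising surface meets every essential one. The difficulty arises when the fibre of a peripheral piece is rationally null-homologous, since every oriented surface then has zero intersection number with it. This happens, for example, for two parallel copies of a non-trivial knot with linking number zero.

**Corollary 2** *The exterior of a link in $S^3$ has a taut ideal triangulation if and only if the link is non-split and is neither the unknot nor the Hopf link.*

Without the transverse orientation, we obtain a complete classification.

**Theorem 3** *A 3–manifold has an ideal triangulation with a taut angle structure if and only if it is irreducible, its boundary is a union of incompressible tori, and it is not an $I$–bundle over the torus or the Klein bottle.*

The triangulations are built from foliations. Our foliations have codimension one and are transverse to the boundary, except on sutured manifolds. A foliation is *carried* by a triangulation with a taut angle structure if splitting along finitely many leaves turns it into a lamination carried by the 2–skeleton. A connected surface is *large* if its universal cover has at least three boundary components.

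**Theorem 4** *A foliation of a 3–manifold is carried by an ideal triangulation with a taut angle structure if and only if all its leaves are large. If the foliation is also transversely oriented, then it is carried by a taut ideal triangulation.*

It follows that $M$ has a taut ideal triangulation exactly when it has a transversely oriented foliation with large leaves.

In view of Theorem 3, one might hope that only a few Seifert fibred spaces are genuine exceptions to Theorem 1. This is false.

**Theorem 5** *Let $\Sigma$ be a Seifert fibred 3–manifold with non-orientable base.*

(a) *$\Sigma$ has no taut ideal triangulation.*

*Now suppose that $\Sigma$ has at least two boundary components. Let $M=\Sigma\cup_T N$ be formed by gluing along one torus $T$, and let $h$ be the slope of the fibres of $\Sigma$ on $T$.*

(b) *Suppose that $N$ is also Seifert fibred with non-orientable base and at least two boundary components, and that its fibre slope on $T$ is not $h$. Then $M$ has no taut ideal triangulation.*

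(c) *Suppose that $N$ is hyperbolic and $\partial N=T$. Then $M$ has a taut ideal triangulation if and only if $N$ has a transversely oriented foliation with large leaves whose restriction to $T$ has a closed leaf of slope $h$.*

The condition in (c) holds when $h$ is the rational longitude of $N$, by Theorem 2 of [12]. So both outcomes occur among the manifolds not covered by Theorem 1. For these manifolds in general, our criterion is the one given by Theorem 4, and we have no purely topological replacement for it. Part (c) shows that a replacement would have to decide which slopes are realised by such foliations on every one-cusped hyperbolic manifold.

Lackenby explained how to pass from a taut ideal triangulation to a foliation. Theorem 4 goes the other way. For foliations transverse to a pseudo-Anosov flow, the question of being carried by the associated veering triangulation is treated by Zung [18]. Our proof combines Candel's uniformisation theorem [6] with the cut locus construction for hyperbolic surfaces, as in Bowditch and Epstein [1]. Theorems 1 and 3 also use Lackenby's theorem on sutured manifolds, and the holonomy modifications of Gabai [8]. The arguments for Theorem 5 are close in spirit to work of Brittenham [3] and of Brittenham and Roberts [4].

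## 2 Constructing triangulations from foliations

In this section we prove Theorem 4. Foliations need only be $C^0$. By [5], we may assume that their leaves are smooth and vary continuously in the $C^\infty$ topology.

We begin with the opposite construction. Take a triangulation of $M$ with a taut angle structure, and truncate its tetrahedra. Each face becomes a hexagon, with three *long* sides in edges and three *short* sides in $\partial M$. The two angles $\pi$ at an edge divide the faces there into two ordered *stacks*.

To *thicken* the triangulation, replace each face $f$ by a prism $f\times I_f$ and each edge $e$ by a rectangle $e\times J_e$. The prisms of either stack are attached to the rectangle in order, along a subdivision of $J_e$. This replaces the branched surface by a fibred neighbourhood, and does not change the manifold. The same holds if some of the intervals are points. Indeed, the collapse back to the triangulation has arcs and points as preimages, so it is approximable by homeomorphisms [15].

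If no interval is a point, we may also *flatten* each tetrahedron. Its edges of angle $0$ divide its faces into two quadrilaterals, and we identify these with each other. The manifold is again unchanged, and the hexagons $f\times\{t\}$ now form a foliation. We call it a *standard foliation* of the triangulation. It is transversely oriented if the branched surface is. Its leaves are tiled by hexagons, using either subdivision of each flattened tetrahedron.

**Lemma 6** *A connected surface formed from hexagons by gluing all the long sides in pairs is large.*

**Proof** In the universal cover, the graph dual to the tiling is a tree. A boundary component follows a path in this tree without backtracking, and so visits each hexagon at most once. Hence the three short sides of a hexagon lie in distinct boundary components. $\square$

The leaves of a lamination carried by the 2–skeleton are tiled in this way. This proves the 'only if' part of Theorem 4. For the rest of the section, $\mathcal F$ is a foliation of $M$ with large leaves.

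**Lemma 7** *The leaves of $\mathcal F$ have complete hyperbolic metrics with geodesic boundary, which vary continuously from leaf to leaf.*

**Proof** Double $(M,\mathcal F)$ along $\partial M$, and choose a leafwise metric invariant under the reflection. The double of a leaf $L$ is covered by the double of its universal cover $\widetilde L$. Since $L$ is large, this covering surface has non-abelian free fundamental group. So every leaf of the double is conformally covered by the disc.

Candel's theorem [6] states that, on a compact surface lamination with this property, the leafwise Poincaré metric is continuous, together with its leafwise derivatives. (If the tangent planes are not orientable, apply it in a double cover.) By uniqueness, this metric is invariant under the reflection. So $\partial M$ meets the leaves in geodesics. $\square$

An *orthogeodesic* is a compact geodesic arc in a leaf that is perpendicular to the boundary at both ends. Each orthogeodesic continues uniquely to nearby leaves. Hence the set $\mathcal A$ of unoriented orthogeodesics, with the topology of uniform convergence, is a Hausdorff 1–manifold.

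A *polygon* is a compact convex disc in some $\widetilde L$ whose sides are alternately orthogeodesics and segments of $\partial\widetilde L$. We call the former its long sides. There are at least three, since two lines have at most one common perpendicular. A *diagonal* is an orthogeodesic in the polygon other than a side. No non-trivial deck transformation preserves a polygon or an orthogeodesic, as it would have a fixed point. Polygons up to deck transformations therefore also form a Hausdorff 1–manifold.

**Lemma 8** *There is an open set $\mathcal D\subset\mathcal A$ of pairwise disjoint simple arcs whose lifts cut the universal cover of each leaf into polygons.*

**Proof** The leafwise distance to $\partial M$ is finite and upper semicontinuous, so it is bounded by some $R$. Regard $\widetilde L$ as a convex subset of $\mathbb H^2$. Its boundary lines are uniformly separated, because a sufficiently short path in a leaf lies in one plaque.

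For a boundary line $a$, let $V(a)$ be the convex set of points at least as close to $a$ as to any other boundary line. The bisector of two boundary lines is a geodesic, along which the distance to them tends to infinity in both directions. So the frontiers of the sets $V(a)$ form a locally finite graph with compact edges. Every point of $\widetilde L$ lies on a perpendicular dropped from this graph to a nearest boundary line. Two such perpendiculars can meet only on the graph.

For the edge between $V(a)$ and $V(b)$, the two perpendiculars from its midpoint form an arc from $a$ to $b$. These arcs are disjoint, and cut $\widetilde L$ into compact discs, one for each vertex. Replace each arc by the orthogeodesic from $a$ to $b$. The pairs $\{a,b\}$ are distinct and unlinked, so these orthogeodesics are disjoint. They have length at most $2R$, so they are locally finite, and they cut $\widetilde L$ into polygons. The construction is invariant under deck transformations. Let $\mathcal D$ consist of the images of these arcs, over all leaves.

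The orthogeodesic from $a$ to $b$ is selected exactly when some point is equidistant from $a$ and $b$ and strictly further from every other boundary line. This condition involves only the ball of radius $R+1$ about that point. It persists in nearby leaves, after the point is moved slightly to restore equidistance. So $\mathcal D$ is open. $\square$

The decomposition of Lemma 8 may change infinitely often along a transversal. The next lemma corrects this. A *prism* is a continuous family $H_t$, $t\in[0,1]$, of hexagonal polygons moving transversely to $\mathcal F$. Its *ends* are $H_0$ and $H_1$.

**Lemma 9** *There are finitely many prisms covering $M$, with embedded and disjoint interiors, whose ends lie in two-sided leaves. Every leaf that contains no end is tiled by their hexagons.*

**Proof** A one-sided leaf meets a transversal in a fixed point of an orientation-reversing holonomy map. Such a map of an interval has at most one fixed point, so there are only countably many one-sided leaves. We choose the endpoints of all intervals below in two-sided leaves.

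Each point of $M$ has a neighbourhood in its leaf that is covered by a polygon $C$ with long sides in $\mathcal D$. One may take a polygon from Lemma 8, or the union of two adjacent ones. Since $\mathcal D$ is open, $C$ continues to a family $C_t$, indexed by a compact interval, whose long sides remain in $\mathcal D$. Finitely many such families cover $M$. Let $E\subset\mathcal D$ be the set of all their long sides. It is a finite union of compact intervals in $\mathcal A$.

Cut the universal cover of any leaf along the lifts of $E$. Each region lies in some $C_t$, and is cut out of it by diagonals. So it is a polygon. A given diagonal of $C_t$ lies in $E$ for $t$ in a finite union of intervals and points. Hence, in the 1–manifold of polygons, the set of regions is a finite union of relatively compact intervals and points.

After deleting finitely many points, this set is a finite disjoint union of open intervals. Over each interval, subdivide the polygons into hexagons by a continuously varying system of diagonals. The closures of these families of hexagons are the required prisms. $\square$

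**Proof of Theorem 4** Call a leaf *exceptional* if it contains an end of a prism. Choose a transverse orientation on each exceptional leaf $L$, using that of $\mathcal F$ if there is one. Taking limits from the two sides gives an upper and a lower tiling of $L$. These have all but finitely many hexagons in common. The remaining hexagons give two tilings of the same compact subsurface $K\subset L$.

The surface $K$ is orientable. By Lemma 6 of [12], two ideal triangulations of such a surface, with the same ideal vertices and boundary edges, are related by a sequence of diagonal exchanges. Cut $M$ open along $K$, and insert one truncated tetrahedron for each exchange. Give the old and new diagonals angle $\pi$, and the other edges angle $0$. Each insertion thickens a quadrilateral into a lens, so the resulting space $Y$ is homeomorphic to $M$. It is a union of prisms and tetrahedra.

Follow a long side of a hexagon in the transverse direction. It persists unless it is removed by an exchange. In this way the long sides are organised into finitely many *sheets*. Each sheet either closes up, or terminates in both directions at an edge of angle $\pi$.

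Suppose that a sheet closes up. Choose one of its arcs $e$ in a two-sided non-exceptional leaf, and cut the nearby prisms along that leaf. There, insert the tetrahedra for a sequence of exchanges that removes $e$, followed by the reverse sequence. One exchange suffices if $e$ lies between distinct hexagons. Otherwise, first exchange the third long side of the hexagon adjacent to $e$. After finitely many such insertions, no sheet closes up.

Each sheet is now a product $e\times J_e$, where $J_e$ may be a point. Prisms that meet end to end form columns. No column closes up, since its sides lie in sheets. So the columns, allowing those of zero height, pair off the faces of the tetrahedra. Glue the tetrahedra by this pairing.

The edges of the resulting complex correspond to the sheets. Going around a sheet, we meet a tetrahedron with angle $\pi$ at each end, and tetrahedra with angle $0$ along its two sides. So the complex is an ideal triangulation with a taut angle structure, and $Y$ is a thickening of it. It therefore triangulates $M$.

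The prisms form a fibred neighbourhood of the 2–skeleton. Splitting $\mathcal F$ along the exceptional leaves gives a lamination in this neighbourhood, transverse to the fibres. A transverse orientation of $\mathcal F$ induces one on the branched surface. $\square$

## 3 Constructing the foliations

We now prove Theorem 1 and the 'if' part of Theorem 3. Let $M$ be irreducible with incompressible toral boundary, and not an $I$–bundle over the torus or Klein bottle. (The second of these fibres over a Möbius band, so both are excluded from Theorem 1.) By Theorem 4, it suffices to find a foliation of $M$ with large leaves, which is transversely oriented under the hypothesis of Theorem 1.

We first foliate the complement of the peripheral Seifert pieces, and then extend over those pieces by the following lemma. It permits arbitrary behaviour on some annuli of the inner boundary, which it transports to the outer boundary.

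**Lemma 10** *Let $\Sigma$ be Seifert fibred over an orbifold $O$. Divide its boundary tori into inner and outer ones, with at least one outer. Suppose that the inner tori are foliated, transversely to the fibres outside disjoint closed annuli $A_1,\dots,A_k$, each of which is a union of fibres and is bounded by leaves.*

*Let $\beta_1,\dots,\beta_k$ be disjoint bands in $O$, missing the cone points, where $\beta_i$ joins the arc below $A_i$ to the outer boundary. Suppose that $O^\circ=O-\bigcup\beta_i$ is connected.*

*Then the foliation extends over $\Sigma$, as the product of the foliation of $A_i$ with $I$ over $\beta_i$, and transversely to the fibres over $O^\circ$. A given transverse orientation extends if the fibres over $O^\circ$ can be coherently oriented so as to be positively transverse on the inner tori.*

**Proof** Widen each $A_i$ and $\beta_i$ slightly, and use the product foliation over the widened bands. Let $O'$ be the closure of the rest of $O$. The foliation is now prescribed over part of $\partial O'$, and is transverse to the fibres there. Nothing is prescribed over the outer boundary.

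Since $O'$ is connected, it collapses onto the union of the prescribed part of its boundary, small discs around the cone points, and a graph. Use meridian discs over the small discs. There is no obstruction to extending transversely to the fibres over a neighbourhood of the graph. This gives the extension. The oriented fibres provide the transverse orientation over $O^\circ$, and this agrees with the one over the bands. $\square$

The leaves over $O^\circ$ are orbifold covers of $O^\circ$. So every leaf in Lemma 10 meets the outer boundary, and also meets the inner boundary if there is any.

If $M$ is Seifert fibred, then its base $O$ has negative Euler characteristic. Apply Lemma 10 with no inner tori. The leaves cover $O$, so they are large. The foliation is transversely orientable if $O$ is orientable. This completes the Seifert fibred case.

Assume from now on that $M$ is not Seifert fibred. We take the pieces of $M$ to be the components of the complement of an open product neighbourhood of the JSJ tori. Let $\Sigma$ be the union of the peripheral Seifert pieces, and let $N$ be the closure of $M-\Sigma$. Either may be disconnected, and $N$ may have components $T^2\times I$. The *inner tori* are the components of $\Sigma\cap N$. Each component of $\Sigma$ has both inner and outer boundary, so its base has negative Euler characteristic.

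**Lemma 11** *Let $A$ be an incompressible annulus properly embedded in $N$. If each curve of $\partial A$ lies in $\partial M$ or is a fibre on an inner torus, then $A$ is boundary-parallel.*

**Proof** Suppose not. If $A$ lies in a component $T^2\times I$, then the fibres on the two sides of a JSJ torus have the same slope. This contradicts the minimality of the JSJ decomposition.

Otherwise, isotope $A$ to meet the JSJ tori minimally. The piece $Q$ adjacent to a curve $c$ of $\partial A$ contains an essential annulus, one of whose boundary curves is parallel to $c$. So $Q$ is Seifert fibred, and this annulus is vertical in some fibration. Since $Q$ is not in $\Sigma$, it misses $\partial M$. Hence $c$ lies in an inner torus, and is a fibre on both sides. This again contradicts minimality. $\square$

On each inner torus $T$, orient the fibres and let $h_T\in H_1(T)$ be their class. In each component of $\Sigma$ with orientable base, make these choices coherently. On each remaining torus $T$ of $\partial N$, let $h_T$ be any non-zero class.

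**Lemma 12** *There is a class $z\in H^1(N;\mathbb Z)$ such that $z|_T\ne0$ and $z(h_T)\ge0$ for every torus $T$ of $\partial N$.*

**Proof** Let $U$ be the space of vectors $(z(h_T))_T$, for $z\in H^1(N;\mathbb Q)$. Then $U^\perp$ consists of the vectors $c$ with $\sum c_Th_T=0$ in $H_1(N;\mathbb Q)$. Tucker's theorem [17] states that, for any subspace $U$ of $\mathbb Q^m$, there are non-negative vectors $u\in U$ and $c\in U^\perp$ such that every coordinate of $u+c$ is positive.

Let $z_1$ realise $u$. Let $z_2$ be dual to a relative class with boundary $\sum c_Th_T$. Then $z_2(h_T)=0$ for every $T$, and $z_2|_T\neq0$ whenever $c_T>0$. Take a positive multiple of $z_1+nz_2$, for large $n$. $\square$

Call an inner torus *horizontal* if $z(h_T)>0$, and *vertical* if $z(h_T)=0$.

A *spiral annulus* is an annulus foliated as the suspension of a homeomorphism of $I$ with no interior fixed point. Its interior is fibred by circles transverse to the foliation. A transverse orientation orients these circles, and we call this the *direction* of the annulus. Inverting the homeomorphism reverses the direction.

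**Lemma 13** *Let $L$ be a connected orientable surface other than a disc, and let $c$ be a circle in $\partial L$. Then $L\times I$ has a foliation transverse to the $I$ factor, with $L\times\partial I$ as leaves, in which $c\times I$ is a spiral annulus of prescribed direction. Its leaves cover $L$.*

**Proof** Identify the interior of $I$ with $\mathbb R$. We need an orientation-preserving action of $\pi_1(L)$ in which $c$ acts as $x\mapsto x\pm1$. If $L$ is non-compact or has a second boundary component, then some homomorphism $\pi_1(L)\to\mathbb Z$ sends $c$ to $1$. Otherwise $L$ has positive genus, and $c$ is a product of commutators of a free basis. In this case, use the fact that $x\mapsto x\pm1$ is the commutator of $x\mapsto2x$ and $x\mapsto x\pm1$. $\square$

We also need Lackenby's theorem on sutured manifolds, which we state when there are no toral sutures. Let $(W,\gamma)$ be a connected taut sutured manifold, each of whose boundary components meets the annuli $A(\gamma)$. An *ideal region* $\delta$ consists, for each of these annuli, of either the whole annulus or a non-empty collection of disjoint squares running across it. Suppose that

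- $-2\chi(R_\pm)+|\partial R_\pm-\delta|\ge2$ for both signs, where $|\cdot|$ counts components, and
- every incompressible annulus in $W$ with boundary in $\delta$ is parallel into $\delta$.

Theorem 7 of [12] then gives a *taut triangulation*. That is, $W-\delta$ is a union of transversely oriented taut ideal tetrahedra, whose unpaired faces triangulate $R_\pm$ compatibly with their transverse orientations. Each arc of $\gamma-\delta$ is an edge at which the faces form one stack. At every other edge they form two stacks.

Thickening and flattening as in Section 2 gives a transversely oriented foliation of $W$, tangent to $R_\pm$ and transverse to $A(\gamma)$. Its leaves are tiled by hexagons with short sides in $\delta$. The only unglued long sides lie in the rectangles $A(\gamma)-\delta$.

**Proposition 14** *The manifold $N$ has a transversely oriented foliation such that*

(i) *every leaf that misses the horizontal tori is large;*

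(ii) *on each horizontal torus, the fibres can be isotoped to be positively transverse to it;*

(iii) *each vertical torus $T$ contains a spiral annulus with direction $h_T$.*

**Proof** Represent $z$ by an incompressible norm-minimising surface $S$, whose boundary curves on each torus are essential and coherently oriented. Discard any closed components. By Lemma 12, $S$ meets every torus of $\partial N$. On the vertical tori, its boundary curves are fibres. No component of $S$ is a disc, and by coherence none is a boundary-parallel annulus. So, by Lemma 11, the components that miss the horizontal tori have negative Euler characteristic.

Remove a product neighbourhood $S\times I$, and let $W$ be a component of what remains. This is a taut sutured manifold, with $A(\gamma)=W\cap\partial N$ (see [7], [14]). Each component of $\partial W$ meets $A(\gamma)$. Let $\delta$ consist of two squares in each annulus of $A(\gamma)$ lying on a horizontal torus, together with all the other annuli of $A(\gamma)$.

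Each component of $R_\pm$ either meets a horizontal torus or has negative Euler characteristic. In both cases it contributes at least $2$ to the first condition above.

For the second condition, let $A$ be an incompressible annulus in $W$ with boundary in $\delta$. Its boundary curves are cores of annular components of $\delta$, and it is incompressible in $N$. By Lemma 11, it is parallel into $\partial N$ across a solid torus. Any component of $S$ in that solid torus would be a boundary-parallel annulus. So there is none, and $A$ is parallel into $\delta$.

We therefore obtain a foliation of each $W$. For each component $S_0$ of $S$, divide $S_0\times I$ into layers. Foliate one layer as a product. For each boundary curve of $S_0$ on a vertical torus $T$, foliate another layer by Lemma 13, with direction $h_T$. Together these give a foliation of $N$ satisfying (iii).

Consider a leaf that misses the horizontal tori. Either it covers a component of $S$ with negative Euler characteristic, or it is tiled by hexagons with no unglued long sides. With Lemma 6, this proves (i).

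Now let $T$ be horizontal. Each annulus of $T\cap W$ is a union of squares and rectangles. Each of these is a disc with two sides that are leaves and two sides transverse to the foliation. The oriented leaves enter through one transverse side and leave through the other, so by the Poincaré–Bendixson theorem the disc is foliated as a product.

Thus $T$, outside one product-foliated annulus in $\partial S\times I$, is fibred by positively transverse arcs. Across that annulus, we may join these arcs up by the trace of any isotopy of the circle. We can therefore arrange that they close up into circles in any given primitive class having positive intersection with $S$. The class $h_T$ is one of these, which proves (ii). $\square$

**Proof of Theorem 1 and existence in Theorem 3** On each vertical torus, let $A_i$ be the closure of the complement of the spiral annulus. In the base of each component of $\Sigma$, join these annuli to the outer boundary by disjoint bands. The bands start on distinct inner boundary circles, so they do not disconnect the base. Lemma 10 now extends the foliation of $N$ to a foliation of $M$. If all the bases are orientable, it is transversely oriented, by (ii), (iii) and the coherent choice of the classes $h_T$.

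It remains to show that each leaf $L$ is large. Cut $L$ along the inner tori. None of the resulting parts is a disc, since a closed leaf on a foliated torus is essential and the tori are incompressible. Hence $\widetilde L$ is a tree of universal covers of parts. Each part in $\Sigma$ meets both $\partial M$ and an inner torus.

Suppose that $L$ meets a horizontal torus. Then one of its parts covers the corresponding orbifold $O^\circ$. If there are no bands, $O^\circ$ is compact with negative Euler characteristic. If there are bands, $O^\circ$ has an open arc as a component of its outer boundary. Moreover, its orbifold fundamental group is infinite, since it also has an entire inner boundary circle. In either case, the universal cover of $O^\circ$ has infinitely many outer boundary components. These give distinct boundary components of $\widetilde L$.

Suppose instead that $L$ misses the horizontal tori. It has a part in $N$, which is large by (i). Each boundary line of the universal cover of this part either lies over $\partial M$, or is shared with a part in $\Sigma$ having a boundary line over $\partial M$. Since the parts form a tree, we obtain at least three distinct boundary components of $\widetilde L$.

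So all leaves are large, and Theorem 4 applies. $\square$

## 4 Obstructions

In this section we prove Theorem 5, and complete the proofs of Theorem 3 and Corollary 2. A *boundary plane* is a boundary component of the universal cover of a manifold with incompressible toral boundary.

**Lemma 15** *Let $W$ be irreducible with incompressible toral boundary. Let $\mathcal F$ be a transversely oriented foliation of $W$ in which every leaf meets $\partial W$ and no leaf is a boundary-parallel annulus. Then the leaves of the lifted foliation of $\widetilde W$ are simply connected, and each meets each boundary plane in at most one line. Their leaf space $\Lambda$ is a simply connected 1–manifold, possibly non-Hausdorff.*

**Proof** A torus leaf of the doubled foliation is the double of an annular leaf of $\mathcal F$. This annulus is essential, so the torus is incompressible. Hence the double has no Reeb component. By Novikov's theorem, in the $C^0$ form of [16], its leaves are $\pi_1$–injective and its closed transversals are homotopically non-trivial. This gives the assertions about simple connectivity.

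Suppose that a lifted leaf meets a boundary plane in two lines. An arc joining them in the leaf doubles to a loop that is essential in the doubled leaf, but null-homotopic in the doubled manifold. This is a contradiction. $\square$

**Proposition 16** *Let $\Sigma$ be Seifert fibred with incompressible boundary, and suppose that it has a transversely oriented foliation with large leaves. Then $\Sigma$ is not $T^2\times I$, and its base is orientable.*

**Proof** By Lemma 15, each lifted leaf meets at least three boundary planes. This rules out $T^2\times I$.

Let $h\in\pi_1(\Sigma)$ be a regular fibre. It preserves every boundary plane. For distinct planes $X$ and $Y$, let $\Lambda(X,Y)$ be the set of leaves meeting both. The leaves meeting a given plane form a connected open subset of $\Lambda$. In a simply connected 1–manifold, the intersection of two connected open sets is connected. So $\Lambda(X,Y)$ is connected and open.

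Use the metric of Lemma 7. Each leaf in $\Lambda(X,Y)$ contains a unique orthogeodesic from $X$ to $Y$, which varies continuously with the leaf. A sequence of such orthogeodesics cannot have two different limits, so $\Lambda(X,Y)$ is Hausdorff. It is therefore empty or a line. The element $h$ has no fixed point on this line, for otherwise it would fix an endpoint of an orthogeodesic.

If two of these lines meet, their intersection is a non-empty $h$–invariant interval in each, and so they coincide. The lines cover the connected space $\Lambda$. Hence $\Lambda$ is a single line, on which $h$ acts without fixed points.

The action of $\pi_1(\Sigma)$ on $\Lambda$ preserves orientation, so $h$ is not conjugate to $h^{-1}$. Therefore the base is orientable. $\square$

A standard foliation has large leaves, so Theorem 5(a) follows.

**Proof of Theorem 3 and Corollary 2** Suppose that $M$ has a triangulation with a taut angle structure. It lifts to a taut ideal triangulation of a cover of degree at most two. By Proposition 10 of [12], this cover is irreducible and bounded by incompressible tori. Hence the same is true of $M$. If $M$ were an $I$–bundle over the torus or Klein bottle, a further finite cover would be $T^2\times I$, contrary to Proposition 16. This completes the proof of Theorem 3.

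A link exterior is irreducible with incompressible boundary exactly when the link is non-split and is not the unknot. It is $T^2\times I$ only for the Hopf link. A Seifert piece with non-orientable base contains a Klein bottle, and so does not embed in $S^3$. Corollary 2 now follows from Theorems 1 and 3. $\square$

To prove the rest of Theorem 5, we must restrict a foliation to the two sides of a torus.

**Proposition 17** *Let $M$ have a taut ideal triangulation, and let $T$ be a separating incompressible torus. Then, after an isotopy, $T$ is transverse to a standard foliation $\mathcal F$ such that the following hold for each side $W$ of $T$.*

(i) *If $W$ is hyperbolic, then all leaves of $\mathcal F|_W$ are large.*

(ii) *If $W$ is Seifert fibred over an orbifold of negative Euler characteristic, then either all leaves of $\mathcal F|_W$ are large, or $\mathcal F|_T$ has a closed leaf whose slope is the fibre slope of $W$.*

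**Proof** Isotope $T$ to be normal and to meet the edges as few times as possible. In the combinatorial area formula of [12, Section 3], normal discs have non-negative area, and their areas sum to $-2\pi\chi(T)=0$. So $T$ contains no quadrilateral meeting four edges of angle $0$. Each of its normal discs therefore meets exactly two such edges.

Thicken the triangulation so that $T$ meets each prism $f\times I_f$ in a product of normal arcs with $I_f$. In each tetrahedron, the discs of $T$ give matching systems of arcs in the two quadrilaterals. Flatten so as to identify these arcs. The resulting standard foliation $\mathcal F$ is transverse to $T$. Every leaf of $\mathcal F|_W$ meets $\partial W$, since every leaf of $\mathcal F$ meets $\partial M$.

We claim that no leaf $A$ of $\mathcal F|_W$ is a boundary-parallel annulus. It cannot be parallel into $\partial M$, since it would then be a whole leaf of $\mathcal F$. Suppose that it is parallel to $A'\subset T$.

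For any interior heights $t_e\in J_e$, the arcs $e\times\{t_e\}$ are isotopic to the edges, and $T$ meets them in the minimal number of points. The compact surface $A$ meets each rectangle $e\times J_e$ at only finitely many heights. On the other hand, $A'$ meets some rectangle in a vertical interval, since the leaves of $\mathcal F|_T$ are made of normal arcs. So we may choose the heights so that the arcs miss $A$ and meet $A'$. Then $(T-A')\cup A$ is isotopic to $T$ and meets the arcs fewer times. This proves the claim, and so Lemma 15 applies to $W$.

The torus $T$ cuts each hexagon into one central hexagon and some rectangles. A leaf of $\mathcal F|_W$ containing a central hexagon is large. This follows as in Lemma 6, because normal curves do not backtrack in the dual tree. Any other leaf is a chain of rectangles, and so lifts to a strip of bounded width in $\widetilde W$.

Suppose that there is such a strip. By Lemma 15, its boundary lines lie in distinct boundary planes $X$ and $Y$. It is not a whole leaf of $\mathcal F$, so we may assume that $X$ covers $T$. Let $\lambda\subset X$ be the corresponding boundary line, and let $G$ be the intersection of the stabilisers of $X$ and $Y$. Since $W$ is compact, the points of $X$ within a fixed distance of $Y$ form a set with compact quotient by $G$. This applies to the properly embedded line $\lambda$.

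If $W$ is hyperbolic, $G$ is trivial, and we have a contradiction. This proves (i). In case (ii), $G$ is generated by the fibre. So $\lambda$ projects into a compact subset of the open annulus $X/G$. By the Poincaré–Bendixson theorem, this annulus contains a closed leaf. That leaf is essential, and projects to a closed leaf of fibre slope on $T$. $\square$

**Proof of Theorem 5(b) and (c)** Suppose that $M$ has a taut ideal triangulation, and take $\mathcal F$ from Proposition 17. The base of $\Sigma$ has negative Euler characteristic. By Proposition 16, some leaf of $\mathcal F|_\Sigma$ is not large. So $\mathcal F|_T$ has a closed leaf of slope $h$.

In case (b), the same reasoning gives a closed leaf whose slope is the fibre slope of $N$. Two closed leaves on a torus cannot have different slopes, so this proves (b). In case (c), the foliation $\mathcal F|_N$ has large leaves by Proposition 17(i). This proves necessity.

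Conversely, let $N$ have a foliation as in (c). Let $c\subset T$ be a closed leaf of slope $h$, and let $L$ be the leaf of $N$ containing it. Regard $T$ as the only inner torus of $\Sigma$.

Choose disjoint bands $\beta_1,\dots,\beta_k$ in the base of $\Sigma$, running from the inner circle to the outer boundary, with connected orientable complement $O^\circ$. To do so, first cut along any such band. While the complement is non-orientable, there is a further non-separating band from an inner boundary arc to an outer one, passing through a cross-cap if necessary. Each cut raises the Euler characteristic, so the process terminates.

Orient the fibres over $O^\circ$ coherently. This prescribes a direction over each of its $k$ inner boundary arcs. Blow up $L$ to a product $L\times I$, as in [8]. Using Lemma 13 in $k$ layers separated by product layers, foliate it so that $c\times I$ contains $k$ disjoint spiral annuli with the prescribed directions, in the prescribed order. The new leaves cover $L$, so all leaves of $N$ remain large.

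Apply Lemma 10, taking the $A_i$ to be the annuli between the spiral ones. We obtain a transversely oriented foliation of $M$. Each of its leaves has a large part in $N$, and each part in $\Sigma$ meets $\partial M$. As at the end of Section 3, all leaves are therefore large. Theorem 4 gives a taut ideal triangulation. $\square$

## 5 Further questions

(1) Which slopes satisfy the condition in Theorem 5(c)? The condition resembles the foliation detection of slopes studied in [2] and [13], but it requires every leaf to reach the boundary. Do the two notions agree for hyperbolic manifolds?

(2) Lackenby asked for an analogue of taut ideal triangulations in closed manifolds. Theorem 4 gives an indirect one. Given a transversely oriented taut foliation of a closed 3–manifold, drill out three parallel copies of a transverse link that meets every leaf. All leaves become large, so the foliation is obtained by Dehn filling from one carried by a taut ideal triangulation. Is there a useful set of moves relating the triangulations that arise from a given foliation?

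(3) Lackenby also asked whether the taut ideal triangulation of an atoroidal manifold can be chosen so that its angles may be perturbed to be positive. Kang and Rubinstein [11] found the obstruction for a given triangulation, and veering triangulations have this property [10]. Ge [9] has announced that every cusped hyperbolic 3–manifold has a geometric ideal triangulation, without reference to tautness. We have not settled Lackenby's question. The diagonal exchanges in Section 2 are chosen freely, and a positive answer would seem to require much finer control of them.

## References

[1] **B H Bowditch, D B A Epstein**, *Natural triangulations associated to a surface*, Topology 27 (1988) 91–117

[2] **S Boyer, A Clay**, *Foliations, orders, representations, L-spaces and graph manifolds*, Adv. Math. 310 (2017) 159–234

[3] **M Brittenham**, *Essential laminations in Seifert-fibered spaces*, Topology 32 (1993) 61–85

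[4] **M Brittenham, R Roberts**, *When incompressible tori meet essential laminations*, Pacific J. Math. 190 (1999) 21–40

[5] **D Calegari**, *Leafwise smoothing laminations*, Algebr. Geom. Topol. 1 (2001) 579–587

[6] **A Candel**, *Uniformization of surface laminations*, Ann. Sci. École Norm. Sup. 26 (1993) 489–516

[7] **D Gabai**, *Foliations and the topology of 3–manifolds*, J. Differ. Geom. 18 (1983) 445–503

[8] **D Gabai**, *Taut foliations of 3–manifolds and suspensions of $S^1$*, Ann. Inst. Fourier 42 (1992) 193–208

[9] **H Ge**, *Geometric ideal triangulations of hyperbolic 3–manifolds*, arXiv:2609.27635

[10] **C D Hodgson, J H Rubinstein, H Segerman, S Tillmann**, *Veering triangulations admit strict angle structures*, Geom. Topol. 15 (2011) 2073–2089

[11] **E Kang, J H Rubinstein**, *Ideal triangulations of 3–manifolds II; taut and angle structures*, Algebr. Geom. Topol. 5 (2005) 1505–1533

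[12] **M Lackenby**, *Taut ideal triangulations of 3–manifolds*, Geom. Topol. 4 (2000) 369–395

[13] **Q Lyu**, *Torus decomposition and foliation detected slopes*, arXiv:2505.03928

[14] **M Scharlemann**, *Sutured manifolds and generalized Thurston norms*, J. Differ. Geom. 29 (1989) 557–614

[15] **L C Siebenmann**, *Approximating cellular maps by homeomorphisms*, Topology 11 (1972) 271–294

[16] **V V Solodov**, *Components of topological foliations*, Math. USSR Sb. 47 (1984) 329–343

[17] **A W Tucker**, *Dual systems of homogeneous linear relations*, from: "Linear Inequalities and Related Systems", Ann. of Math. Studies 38 (1956) 3–18

[18] **J Zung**, *Veering triangulations and transverse foliations*, arXiv:2411.00227
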